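\documentclass[10pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Regression Depth and Farthest Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Amenta, Bern, Eppstein, and Teng that
any $n$ points in $\R^d$ can be fitted by a hyperplane of regression depth at
least $\lceil n/(d+1)\rceil$. We triangulate the dual arrangement and send each
vertex to a point separated from it by as many hyperplanes as possible. A fixed
point of the resulting piecewise linear map lies in a simplex whose $d+1$
vertices have depths adding up to at least~$n$. The only result quoted in the
proof is Brouwer's fixed point theorem. No center points, approximation
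arguments, or general position assumptions are needed.
\end{abstract}

\section{Introduction}

A robust regression method should return a hyperplane that is well surrounded
by the data, as the median is in one dimension. Rousseeuw and Hubert
\cite{RH1,RH2} made this precise by defining the {\em regression depth} of a
hyperplane: the fewest data points it can touch while being turned to a
vertical position. They showed that no depth larger than
$\lceil n/(d+1)\rceil$ can be guaranteed in general, attained this bound in the
plane, and proposed that it can always be attained.

\begin{conjecture}[Rousseeuw and Hubert]\label{conj}
Given $n$ points in $\R^d$, some hyperplane has regression depth at least
$\lceil n/(d+1)\rceil$ with respect to them.
\end{conjecture}

Amenta, Bern, Eppstein, and Teng \cite{ABET} proved the conjecture by finding a
projective transformation that turns the point at vertical infinity into a
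center point of the data. They obtain it from Brouwer's theorem, and most of
their work goes into smoothing the data so that a center point can be chosen
continuously. Mizera \cite{Miz} gave another proof, using the degree of
set-valued maps.

The shortest earlier proof we know, and the closest to ours, is due to Karasev
\cite{Kar}. In the dual arrangement, he looks for a point that is a center
point of its own orthogonal projections onto the $n$ hyperplanes. He uses
Helly's theorem to produce center points, thickens the sets involved by
$\epsilon$ to make them vary continuously, takes a continuous selection,
applies Brouwer's theorem, and lets $\epsilon$ tend to zero. The domain of his
map is a convex body that all $n$ projections send into itself; its existence
is a separate theorem of Aharoni, Duchet, and Wajnryb \cite{ADW}.

More recently, Schnider and Sober\'on \cite{SS} gave three further arguments.
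One goes through a Tverberg-type theorem, treated by minimizing over partitions
and perturbing a minimizer in general position. The others use the topological
Helly theorem and vector bundles. Lopez and Sober\'on \cite{LS} lift
hyperplanes to points of a higher-dimensional space, which leads without
topology to a weaker bound, with $d(d+3)/2$ in place of $d+1$.

Our proof of Conjecture~\ref{conj} keeps Brouwer's theorem and replaces the
rest of this machinery by the pigeonhole principle. The observation behind it
is that depth, although defined by rays going to infinity, can be read off from
the number of hyperplanes separating two ordinary points. Degenerate data need
no special treatment, and the hyperplane we find is never vertical. The same
argument gives a Helly-type generalization and a version for weighted data.

Several ingredients are borrowed. Counting separating hyperplanes is a familiar
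way to measure distance in range searching \cite{CW}. Choosing values at the
vertices of a triangulation and interpolating is the device by which Kakutani
\cite{Kak} proved his fixed point theorem. The final count is the one in the
usual proof of the center point theorem. Our way of combining it with a fixed
point was suggested by Greenberg's theorem \cite{Gre} that, for voters with
continuous convex preferences on a compact convex set of dimension $d$, some
alternative cannot be defeated by a majority exceeding $d/(d+1)$.

\section{Overview of the Proof}

Under duality the data become $n$ hyperplanes, and a candidate fit becomes a
point. Think of two points as far apart if many hyperplanes separate them. If a
ray from $v$ meets few hyperplanes, the opposite ray crosses many, so a shallow
point always has another point very far from it (Lemma~\ref{far}).

We take a large simplex $K$ and triangulate it so that no hyperplane cuts
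through any piece (Lemma~\ref{tri}). We send each vertex to a farthest point in
$K$ and interpolate linearly. If every vertex had depth below $n/(d+1)$, then
in each piece a single hyperplane would separate all $d+1$ vertices from their
images. It would then separate the whole piece from its image, and the map
would have no fixed point.

\section{Geometric Preliminaries}

\subsection{Residuals and Duality}

Write the data points, or {\em sites}, as $(p_i,b_i)\in\R^{d-1}\times\R$ for
$i=1,\dots,n$, with repetitions allowed, and put $a_i=(p_i,1)\in\R^d$. A vector
$x\in\R^d$ describes a nonvertical hyperplane, the graph of
$p\mapsto(p,1)\cdot x$. Its {\em residual} at site $i$ is
\[
r_i(x)=b_i-a_i\cdot x .
\]
A nonzero vector $u\in\R^d$ describes the vertical hyperplane
$(p,1)\cdot u=0$, which may be the hyperplane at infinity. The regression depth
of $x$ is the least number of sites in a closed double wedge between the graph
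and a vertical hyperplane. Since replacing $u$ by $-u$ exchanges the two double
wedges, this is
\begin{equation}\label{def}
\depth(x)=\min_{u\ne0}\ \#\{\,i: r_i(x)\,(a_i\cdot u)\ge0\,\}.
\end{equation}

The dual of site $i$ is the hyperplane $H_i=\{x:r_i(x)=0\}$. The inequality in
(\ref{def}) says exactly that the ray $\{x+tu:t\ge0\}$ meets $H_i$ or is
parallel to it. From now on the $a_i$ may be any nonzero vectors, so the
argument covers every arrangement of $n$ hyperplanes.

\subsection{Separation}

We say that $H_i$ {\em separates} $x$ from $y$ if $r_i(x)\,r_i(y)<0$; in
particular, neither point lies on $H_i$. The {\em sign vector} of a point lists
the signs ($+$, $-$, or $0$) of its $n$ residuals. Which hyperplanes separate
two points depends only on their sign vectors.

\begin{lemma}\label{far}
For every point $x$ there is a point $y$ such that all but at most $\depth(x)$
of the hyperplanes separate $x$ from~$y$.
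\end{lemma}

\begin{proof}
Let $u$ attain the minimum in (\ref{def}), and put $y=x-tu$. Then
\[
r_i(x)\,r_i(y)=r_i(x)^2+t\,r_i(x)\,(a_i\cdot u).
\]
For large $t$ this is negative for every $i$ not counted in (\ref{def}).
\end{proof}

\subsection{Triangulations}

\begin{lemma}\label{tri}
There are a $d$-simplex $K\subset\R^d$ and a finite triangulation of $K$ such
that
\begin{itemize}
\item[(a)] every point of $\R^d$ has the same sign vector as some point of $K$,
and
\item[(b)] no $H_i$ separates two vertices of the same simplex of the
triangulation.
\end{itemize}
\end{lemma}

\begin{proof}
At most $3^n$ sign vectors occur. Pick a point for each, and let $K$ be a
simplex containing all these points. The hyperplanes cut $K$ into convex
polytopes that meet face to face. Take the barycentric subdivision of this
decomposition. Each of its simplices lies in one polytope, and hence on one
closed side of each~$H_i$.
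\end{proof}

\subsection{Brouwer's Theorem}

We use the fixed point theorem \cite{Bro} in its basic form: if $K$ is a
simplex and $f:K\to K$ is continuous, then $f(z)=z$ for some $z\in K$.

\section{The Proof}

\begin{theorem}[Amenta, Bern, Eppstein, and Teng]\label{main}
For any $n$ sites in $\R^d$, some nonvertical hyperplane has regression depth
at least $\lceil n/(d+1)\rceil$. For any $n$ hyperplanes in $\R^d$, there is a
point from which every ray meets or is parallel to at least
$\lceil n/(d+1)\rceil$ of them.
\end{theorem}

\begin{proof}
Both statements ask for a point $x$ with $\depth(x)\ge\lceil n/(d+1)\rceil$.
Take $K$ and its triangulation from Lemma~\ref{tri}. For each vertex $v$ of the
triangulation, Lemma~\ref{far} gives a point $f(v)$ separated from $v$ by all
but at most $\depth(v)$ hyperplanes, and by (a) we may choose $f(v)$ in~$K$.

Extend $f$ affinely over each simplex of the triangulation. Since $K$ is
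convex, this gives a continuous map $K\to K$, which has a fixed point $z$. If
$v_0,\dots,v_d$ are the vertices of a $d$-simplex of the triangulation
containing $z$, then
\[
z=\sum_{j=0}^d\lambda_j v_j=\sum_{j=0}^d\lambda_j f(v_j)
\]
for some nonnegative $\lambda_j$ with sum one. No $H_i$ can separate $v_j$ from
$f(v_j)$ for all $j$. For then the numbers $r_i(v_j)$ would be nonzero and, by
(b), all of one sign, while the numbers $r_i(f(v_j))$ would all have the other
sign. As $r_i$ is affine, $r_i(z)$ would be both positive and negative.

So each of the $n$ hyperplanes fails to separate at least one of the pairs
$v_j,f(v_j)$. At most $\depth(v_j)$ hyperplanes fail for the $j$th pair, and
therefore
\[
\depth(v_0)+\depth(v_1)+\dots+\depth(v_d)\ge n .
\]
One of these $d+1$ integers is at least $\lceil n/(d+1)\rceil$.
\end{proof}

\section{An Analogue of Helly's Theorem}

The {\em contractible hull} of a set of sites consists of the hyperplanes with
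nonzero regression depth in that set. Amenta et al.\ \cite{ABET} showed that
the direct analogue of Helly's theorem fails for these hulls, and asked whether
Theorem~\ref{main} is nevertheless a case of some Helly-type statement. Our
proof gives one, in which the hypothesis concerns the sets of sites rather than
their hulls. The same intersection hypothesis appears in voting theory
\cite{Sch}, and Karasev's method could also be adapted to it.

\begin{theorem}\label{helly}
Let $\mathcal F$ be a family of subsets of the sites, any $d+1$ or fewer of
which have a site in common. Then some nonvertical hyperplane has nonzero
regression depth in every member of~$\mathcal F$.
\end{theorem}

\begin{proof}
Suppose not, and triangulate $K$ as before. Each vertex $v$ has depth zero in
some $S(v)\in\mathcal F$. Applying Lemma~\ref{far} to $S(v)$ and then using
(a), we find $f(v)\in K$ separated from $v$ by the duals of all sites in
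$S(v)$. The second paragraph of the proof of Theorem~\ref{main} gives vertices
$v_0,\dots,v_d$ such that no $H_i$ separates all the pairs $v_j,f(v_j)$. But
the dual of a site common to $S(v_0),\dots,S(v_d)$ does separate them all.
\end{proof}

\begin{corollary}
If the sites carry nonnegative weights with total $W>0$, there is a nonvertical
hyperplane such that every closed double wedge between it and a vertical
hyperplane has weight at least $W/(d+1)$.
\end{corollary}

\begin{proof}
Let $\mathcal F$ consist of the subsets of weight greater than $dW/(d+1)$. The
complements of $d+1$ of them cannot cover all the sites, so
Theorem~\ref{helly} applies. If the resulting hyperplane had a double wedge of
weight below $W/(d+1)$, the sites outside that wedge would form a member of
$\mathcal F$ in which it has depth zero.
\end{proof}

\end{document}
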